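\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in,footskip=0.25in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newcommand{\MINTB}{\textup{MINTB}}
\newcommand{\MINDC}{\textup{MINDC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\pP}{\widetilde{\Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{A Polylogarithmic Approximation for the Single-Commodity Minimum Tollbooth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The minimum tollbooth problem (\MINTB) asks for tolls on as few edges as possible that make the social optimum of a nonatomic routing game an equilibrium. Basu, Lianeas and Nikolova solved it on series-parallel networks, showed that it is hard to approximate within $1.1377$ on single-commodity networks, and asked for approximation algorithms. We give an $O(\log^{20} m)$-approximation for all single-commodity networks with $m$ edges. The algorithm is randomized and runs in quasi-polynomial time, $m^{O(\log m/\log\log m)}$ times a polynomial in the input length. Its tolls induce the optimum exactly, and its ratio does not depend on the latency functions or on the size of the numbers. The same guarantee holds for deleting a minimum-weight set of inequalities from an arbitrary system of difference constraints so that the rest is feasible, and hence for the discrete time-cost tradeoff problem. The main tool is a recursive rounding of the Sherali--Adams relaxation that loses only a factor $1+O(1/\log m)$ per level. We also show that \MINTB{} is as hard to approximate as the general deletion problem, even with linear latencies and with every edge in use. In particular, that case has no polynomial-time constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$.
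\end{abstract}

\section{Introduction}

Drivers who choose their own routes ignore the delay that they cause to others. In the model of Wardrop~\cite{wardrop} and Beckmann et al.~\cite{beckmann}, this is why the equilibrium flow can have a larger total travel time than the socially optimal flow. The classical remedy is to charge the marginal external cost on every edge, which turns the optimum into an equilibrium.

A toll on every road is rarely an option, since each toll has to be collected by equipment that is costly to build and run. Many other toll vectors induce the same flow, and some of them are zero on most edges. Hearn and Ramana~\cite{hearn} therefore posed the minimum tollbooth problem (\MINTB), which asks for one with the smallest support. This paper studies how closely that minimum can be approximated.

\paragraph{Related Work}
Most algorithmic work on \MINTB{} uses integer programming or heuristics, see e.g.~\cite{bairubin,bai}. Bai et al.~\cite{bai} proved NP-hardness for multi-commodity networks, and Harks et al.~\cite{harks} proved APX-hardness when an arbitrary flow is to be induced. The closest work to ours is that of Basu, Lianeas and Nikolova~\cite{bln}. For one commodity and linear latencies they proved that a ratio below $1.1377$ is NP-hard, and that the exact problem stays NP-hard when the optimum uses every edge. They also gave an exact algorithm for series-parallel networks. They left open both the design of approximation algorithms and the existence of an approximation scheme when every edge is used. Later papers treat atomic games~\cite{nickerl} and sets of tollbooths that can induce every flow~\cite{klimm}. We know of no published nontrivial approximation guarantee for \MINTB{} on general single-commodity networks.

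With one commodity, \MINTB{} is a case of making a system of difference constraints $x_v-x_u\le c$ feasible by deleting few of them. B\'erczi et al.~\cite{berczi} study the parameterized complexity of this problem. When all right-hand sides are $-1$ it is the feedback arc set problem, which has an $O(\log n\log\log n)$-approximation~\cite{seymour,even}. Published ratios for other special cases are polynomial in the worst case. Baier et al.~\cite{baier} obtain $O(n^{2/3})$ for length-bounded edge cuts with unit lengths. For the deadline version of the discrete time-cost tradeoff problem, the known ratios grow with the job durations~\cite{skutella} or with the depth of the precedence order~\cite{daboul}. Under the Unique Games Conjecture none of these three problems has a constant-factor approximation~\cite{ghmrc,lee,svensson}. For feedback arc set, a recent preprint~\cite{openai} proves this assuming only $\mathrm{P}\ne\mathrm{NP}$.

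\paragraph{Our contribution}
Our main result is Theorem~\ref{thm:main}. It gives an $O(\log^{20}m)$-approximation for \MINTB{} on every single-commodity network, and for the weighted deletion of difference constraints, in expected time $m^{O(\log m/\log\log m)}$ times a polynomial in the input length. Thus a hardness factor that grows faster than every power of $\log m$ is impossible, unless NP has randomized quasi-polynomial algorithms. The theorem also covers tollbooths with different costs, edges that cannot be tolled, and the time-cost tradeoff problem (Corollary~\ref{cor:apps}). We have not optimized the exponent $20$, and we do not obtain a polylogarithmic ratio in polynomial time.

The proof has two parts. Theorem~\ref{thm:round} rounds a Sherali--Adams relaxation~\cite{sa} when the variables range over polynomially many integers. This does not suffice for tolls, because an equilibrium is an exact condition and the latencies at the optimum may be rationals with polynomially many bits. Theorem~\ref{thm:scale} passes to arbitrary rationals and loses only a factor $O(\log^2m)$, however many bits they have.

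As a complement, Theorem~\ref{thm:hard} shows that \MINTB{} with linear latencies and all edges in use already contains the general deletion problem. Together with~\cite{openai}, this rules out the approximation scheme that was left open in~\cite{bln}.

We use several known devices: exponentially distributed random shifts~\cite{mpx}, formulas in the style of McShane's Lipschitz extension~\cite{mcshane}, scaling of reduced lengths~\cite{goldberg}, region growing~\cite{lr,gvy} around vertices with small balls as in~\cite{bnw}, and the round-or-cut use of the ellipsoid method~\cite{carr}. The new ingredients are the recursion on bands in Algorithm~\ref{alg:round} and the protected cores in Algorithm~\ref{alg:scale}.

\section{Preliminaries and Problem Definition}\label{sec:prelim}

An instance consists of a directed multigraph $G(V,E)$ with $m$ edges, a nonnegative nondecreasing latency function $\ell_e(\cdot)$ for each edge, and a demand to be sent from a source $s$ to a sink $t$.

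\smallskip\noindent{\bf Flows.}
A flow $f$ splits the demand among the simple $s$--$t$ paths, and $f_e$ is the amount that passes through $e$. It is a \emph{Nash flow} if every path that carries flow is a shortest $s$--$t$ path under the lengths $\ell_e(f_e)$. An \emph{optimal flow} $o$ minimizes $\sum_e f_e\ell_e(f_e)$. An edge is \emph{used} if $o_e>0$. We write $\ell_e$ for the number $\ell_e(o_e)$.

\smallskip\noindent{\bf Tolls.}
A toll vector $\theta\in\R^E_{\ge0}$ is \emph{opt-inducing} if $o$ is a Nash flow for the latencies $\ell_e(\cdot)+\theta_e$. If the latencies are strictly increasing, every Nash flow then has the same edge flows as $o$. The \emph{size} of $\theta$ is the number of edges with $\theta_e>0$.

\begin{definition}[Minimum Tollbooth problem (\MINTB)]
Given an instance and an optimal flow $o$, find an opt-inducing toll vector of minimum size.
\end{definition}

As in~\cite{bln}, the flow $o$ is part of the input. Our algorithm reads only the set of used edges and the numbers $\ell_e$, which are rationals written in binary. The next lemma is standard.

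\begin{lemma}\label{lem:potential}
A toll vector $\theta$ is opt-inducing if and only if there is $x\in\R^V$ such that $x_v-x_u\le \ell_e+\theta_e$ for every edge $e=(u,v)$, with equality if $e$ is used.
\end{lemma}
\begin{proof}
If $x$ exists, every $s$--$t$ path costs at least $x_t-x_s$, and every path that carries flow costs exactly this much. Conversely, let $x_v$ be the tolled distance from $s$ to $v$, and give all unreachable vertices one sufficiently large value. All the inequalities hold. A used edge lies on a shortest path from $s$, so its inequality is tight.\qed
\end{proof}

\noindent{\bf Difference Constraints.}
Let $H(V,A)$ be a loopless directed multigraph with rational arc lengths $c_a$ of either sign. Its \emph{size} is $\max\{|V|,|A|\}$. A vector $x\in\R^V$ \emph{violates} the arc $a=(u,v)$ if $x_v-x_u>c_a$. A set $S\subseteq A$ is a \emph{blocker} if $H-S$ has no negative cycle. Equivalently, some $x$ violates only arcs of $S$, and a shortest path computation finds such an $x$. For a vector $p$ on the arcs and a set or walk $P$, we write $p(P)$ for the sum of $p$ over $P$.

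\begin{definition}[Minimum deletion of difference constraints (\MINDC)]
Given $H$ and $c$, find a vector that violates as few arcs as possible. In the \emph{weighted} version, some arcs are \emph{hard} and may not be violated, the others have positive weights, and the total violated weight is to be minimized.
\end{definition}

Infeasible instances and instances with optimum $0$ can be recognized in polynomial time, so we exclude them.

\begin{lemma}\label{lem:reduce}
(I) \MINTB{} is a special case of weighted \MINDC, of size $O(m)$.\\
(II) A $\beta$-approximation for \MINDC{} on instances of size at most $2n^3$ gives, with at most $n$ calls, a $2\beta$-approximation for weighted \MINDC{} on instances of size $n$.
\end{lemma}
\begin{proof}
(I) For every edge $e=(u,v)$ take an arc $(u,v)$ of length $\ell_e$ and weight $1$. If $e$ is used, add a hard arc $(v,u)$ of length $-\ell_e$. Suppose $x$ violates no hard arc. By Lemma~\ref{lem:potential} the tolls $\theta_e=\max\{0,x_v-x_u-\ell_e\}$ are opt-inducing, and their size is the violated weight. Conversely, the vector that Lemma~\ref{lem:potential} gives for opt-inducing tolls violates only the weight-one arcs of tolled edges.

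(II) Guess the largest weight $w^*$ of an arc violated by an optimal vector. Replace each arc of weight $w_a\le w^*$ by $\lceil nw_a/w^*\rceil$ copies, and each other arc, hard or not, by $n^2+1$ copies. The new optimum is at most $n\,\OPT/w^*+n\le 2n\,\OPT/w^*$. If the approximate solution violates an arc of the second kind, replace it by a vector that violates no such arc. This only lowers the number of violated copies, since the first kind has at most $n^2$ copies in total. The violated weight is now at most $w^*/n$ times the number of violated copies.\qed
\end{proof}

\section{Hardness Results for \MINTB}\label{sec:hard}

We first prove a converse of Lemma~\ref{lem:reduce}. It shows that an algorithm for \MINTB{} has to deal with arbitrary difference constraints.

\begin{theorem}\label{thm:hard}
Restrict \MINTB{} to instances with linear latencies in which all edges are used and every $s$--$t$ path has three edges. A $\beta$-approximation for such instances with $O(n^2)$ edges gives a $2\beta$-approximation for \MINDC{} on instances of size $n$.
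\end{theorem}
\begin{proof}
Let $H(V,A)$ have size $n$, integer lengths and no isolated vertex, and let $C=1+\max_a|c_a|$. As in~\cite{bln}, we first prescribe the numbers $\ell_e$ and then choose latency functions that realize them. The network has the vertices $V$, a vertex $w_a$ for each arc $a$, and $s,t$.
\begin{enumerate}
\item For every $v\in V$ and $a\in A$, add edges $(s,v)$ and $(w_a,t)$ with $\ell_e=4C$.
\item For every $a=(u,v)$, add $3n$ parallel edges $(u,w_a)$ with $\ell_e=4C$, which we call the bundle of $a$. Also add one edge $(v,w_a)$ with $\ell_e=4C-c_a$.
\end{enumerate}
Let $o$ send one unit along each $s$--$t$ path, so the demand is the number of these paths and every edge is used. Give $e$ the latency function
\[
 y\ \longmapsto\ (6C-\ell_e)\,y/o_e+(2\ell_e-6C).
\]
As $3C\le\ell_e\le5C$, the slope is positive and the constant term is nonnegative. At $y=o_e$ the latency is $\ell_e$ and the marginal social cost is $6C$. All paths have marginal cost $18C$, so $o$ is optimal.

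Let $x$ violate $k$ arcs of $H$. Set $x_{w_a}=4C+\max\{x_u,x_v-c_a\}$ for $a=(u,v)$, and take $x_s$ small enough and $x_t$ large enough. On each edge, charge the increase of $x$ minus $\ell_e$. These tolls are nonnegative, and they are opt-inducing by Lemma~\ref{lem:potential}. The bundle of $a$ is tolled only if $a$ is violated, and at most $3n$ edges are outside the bundles. So the size is at most $3n(k+1)$.

Conversely, take opt-inducing tolls and the vector $x$ of Lemma~\ref{lem:potential}. If $x$ violates $a=(u,v)$, then $x_{w_a}\ge x_v+4C-c_a>x_u+4C$, so the whole bundle of $a$ is tolled. Hence $\beta$-approximate tolls give a vector that violates at most $\beta(\OPT+1)\le2\beta\,\OPT$ arcs.\qed
\end{proof}

\begin{corollary}
For every constant $\beta$, it is NP-hard to approximate \MINTB{} within $\beta$, even with linear latencies and with all edges used.
\end{corollary}
\begin{proof}
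With all lengths equal to $-1$, \MINDC{} is the unweighted minimum feedback arc set problem, which is NP-hard to approximate within any constant~\cite{openai}.\qed
\end{proof}

\section{Algorithm for \MINTB{} on General Graphs}\label{sec:algo}

By Lemma~\ref{lem:reduce} it is enough to approximate \MINDC{} with integer lengths. Throughout this section $n\ge16$ is a power of two that bounds the size of $H$.

The obvious relaxation gives each arc a fraction $p_a$ and requires $p(P)\ge1$ for every negative cycle $P$. It is too weak. Take $2k$ pairs of parallel arcs in series, each with an arc of length $0$ and weight $1$ and a hard arc of length $1$, and close the chain with a hard arc of length $-k$. Putting $p_a=1/k$ on the arcs of length $0$ is feasible and costs $2$, but the optimum is $k$. The relaxation does not see that deleting one arc gains only one unit of length. We therefore use a relaxation that records by how much an arc is violated.

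\subsubsection{Algorithm structure:}
ROUND (Algorithm~\ref{alg:round}) handles variables in a range $\{0,\dots,W\}$ of polynomial size. SCALE (Algorithm~\ref{alg:scale}) calls it on finer and finer scales, always with the same fractional vector $p$. It returns either a blocker that is not much larger than $p(A)$ or a hyperplane that cuts off $p$. In Theorem~\ref{thm:main} the ellipsoid method searches for a suitable $p$.

\paragraph{Parameters}
Let
\[
 W=n^8,\qquad L=16\log_2(nW),\qquad \eps=1/L,\qquad T=L^2 .
\]
Let $b$ be the least power of two with $b\ge32L^2$, and put
\[
 D=\lceil\log_b(nW)\rceil,\qquad M=b^9,\qquad \alpha=2^{13}M,\qquad \eta_d=\frac{W}{4}\,b^{-4d}\quad(d\ge0).
\]
Thus $D=O(\log n/\log\log n)$, $D\le L$ and $\alpha=O(\log^{18}n)$. A \emph{shift} is a random variable $\xi\in\{0,\dots,T\}$ with $\Pr[\xi=k]$ proportional to $(1+\eps)^{-k}$.

\paragraph{The relaxation}
For integer lengths $c$ and a vector $p\ge0$, the linear program $\mathrm{SA}(c,p)$ asks for the following. For every $U\subseteq V$ with $|U|\le 2D+2$ there is a probability distribution of values $(X_v)_{v\in U}\in\{0,\dots,W\}^U$. These distributions agree on common variables. We write $\pP$ and $\pE$ for their probabilities and expectations, and we require
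\[
 \pP[X_v-X_u>c_a]\le p_a\qquad\text{for every arc }a=(u,v).
\]
Each computation with $\pP$ and $\pE$ below involves at most $2D+2$ variables, so it takes place in an actual probability space. The symbols $\Pr$ and $\E$ refer to the random choices of the algorithm.

\paragraph{States and bands}
A \emph{state} is a pair $i=(v,z)\in V\times\Z$, and we put $Z_i=X_v-z$. The states with $|z|\le W$ are called \emph{roots}. There are $N\le 3nW$ of them.

A \emph{band} $I$ is a function of some of the variables $X_v$ whose value is either empty or a closed subinterval of $[0,W]$ with integer ends. Its length is $|I|$ and its \emph{mass} is $\pE|I|$. For a power of two $\lambda\ge1$, the band has \emph{class} $\lambda$ if $|I|$ always lies in $\{0\}\cup(\lambda/2,\lambda]$. A band defines a function on the states,
\[
 f_I(i)=\pE\,\bigl|I\cap(-\infty,Z_i]\bigr| .
\]
For a band $I$ of class $\lambda$, roots $r,r'$ and $\mu\in\{1,2,4,\dots,\lambda\}$, let
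\[
 I^r=I\cap[Z_r,\infty),\qquad I^{rr'}=I^r\cap(-\infty,Z_{r'}],\qquad
 I^{rr'\mu}=\begin{cases}I^{rr'}&\text{if }\mu/2<|I^{rr'}|\le\mu,\\ \emptyset&\text{otherwise.}\end{cases}
\]
There are at most $L$ values of $\mu$, and $I^{rr'\mu}$ has class $\mu$. The bands $I^{rr'\mu}$ are the \emph{children} of $I$. Starting from the constant band $I_0=[0,W]$ of class $W$, this defines a tree, which we stop at depth $D$. A band at depth $d$ depends on at most $2d$ variables.

\paragraph{Central idea}
A simple rounding picks a random threshold $\tau$ and lets $x_v$ be the least $z$ with $f_{I_0}(v,z)\le\tau$. For one value of $z$, the chance that $\tau$ falls in the gap from $f_{I_0}(u,z)$ up to $f_{I_0}(v,z+c_a)$ is $O(p_a)$. But there are about $W$ values of $z$, and each of them may cause a violation of $a=(u,v)$.

We replace $f_{I_0}$ by a nearby random function for which these gaps mostly coincide. Near any state, $f_I$ agrees with an affine function of some $f_{I^{rr'}}$ whose band has much smaller mass. We split this band by its length. A long band of small mass is rarely nonempty, so its function is nearly constant in $z$, and many values of $z$ can be treated together. A short band allows fewer values to be treated together, but a violation changes its function by proportionally less. The two effects cancel. Since each assignment belongs to only one length class, the probability $p_a$ is divided among the classes, and one level of the recursion loses almost nothing.

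\medskip
\begin{algorithm}[H]
\KwIn{A solution of $\mathrm{SA}(c,p)$. All random choices are independent.}
\KwOut{A vector $x\in\Z^V$.}
Set $F_I=f_I$ for every band $I$ at depth $D$\;
\For{$d=D-1$ \textup{down to} $0$ \textup{and every band $I$ at depth} $d$}{
 Put $g=b\eta_{d+1}$, $h_1=b^2\eta_{d+1}$ and $h_2=b^3\eta_{d+1}$\;
 For all $r,r',\mu$, draw shifts $\xi_r$ and $\xi_{rr'}$, and draw $\zeta_{rr'\mu}$ uniformly from $[0,1)$\;
 $Q_{rr'}=g\sum_\mu\bigl\lfloor F_{I^{rr'\mu}}/g+\zeta_{rr'\mu}\bigr\rfloor$\quad and\quad $\Psi_{rr'}=(1+\eps)Q_{rr'}-\eps\,\pE|I^{rr'}|$\;
 $Q_r=\max_{r'}\,(\Psi_{rr'}+h_1\xi_{rr'})$\quad and\quad $\Phi_r=f_I(r)+(1+\eps)Q_r$\;
 $F_I=\min_r\,(\Phi_r-h_2\xi_r)$\;
}
Draw $\tau$ uniformly from $(W/4,3W/4)$\;
\Return $x_v=\min\{z\in\Z: F_{I_0}(v,z)\le\tau\}$ for all $v\in V$\;
\caption{ROUND}\label{alg:round}
\end{algorithm}
\medskip

Here $F$, $Q$, $\Psi$ and $\Phi$ are functions on the states, and all operations are pointwise.

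\paragraph{Arbitrary lengths}
SCALE keeps a set $S$ of deleted arcs, a set of \emph{live} arcs, a partition of $V$ into \emph{pieces}, and a vector $y\in\mathbb{Q}^V$. Each live arc joins two vertices of the same piece. To \emph{delete} an arc is to move it from the live arcs to $S$. To \emph{retire} an arc is to remove it from the live arcs without adding it to $S$. The \emph{reduced length} of $a=(u,v)$ under $y$ is $c^y_a=c_a+y_u-y_v$. A closed walk has the same length under $c$ and under $c^y$. We put
\[
 q_a=\frac{\lceil np_a\rceil+1}{n},\qquad \rho=\frac1{20\alpha},\qquad
 \omega(B)=\sum_{v\in B}\Bigl(\frac1n+\sum_{a\text{ incident to }v}q_a\Bigr)\quad(B\subseteq V).
\]
Note that $q_a\ge p_a+1/n$, that $q(A)\le p(A)+2$, and that a walk $P$ with $q(P)<1$ has fewer than $n$ arcs.

The number of phases grows with the bit length of $c$, so we cannot afford to put every arc at risk in every phase. In a phase with unit $\gamma$, call two vertices of a piece $K$ \emph{linked} if they lie on a closed walk $P$ of live arcs with $q(P)\le\rho$ and $c(P)\le\gamma$. A vertex is linked with itself. A \emph{center} of $K$ is a vertex that is linked with more than $|K|/2$ vertices. If $K$ has a center, we fix one and call it $r_K$. The \emph{core} of $K$ then consists of all $v$ that have live walks $P_v$ from $r_K$ to $v$ and $P'_v$ from $v$ to $r_K$ with
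\[
 q(P_v)+q(P'_v)\le2\rho\qquad\text{and}\qquad c(P_v)+c(P'_v)\le2\gamma .
\]
If $K$ has no center, its core is empty and $r_K\in K$ is arbitrary. Since $q$ takes values in multiples of $1/n$, dynamic programming finds the centers, cores and walks in polynomial time. We shall see that the rounding step never deletes an arc inside a core, and that a vertex is outside the core in only $O(\log n)$ phases.

A vector \emph{respects} an arc if the reduced length of the arc under it is at least $-\gamma$. It respects a walk if it respects all arcs of the walk. Let $R=8\log_2n+1$, an odd number.

\medskip
\begin{algorithm}[H]
\KwIn{$H(V,A)$ with integer lengths $c$, and a vector $p\ge0$.}
\KwOut{A blocker $S$, or a hyperplane that cuts off $p$.}
Make all arcs live, set $S=\emptyset$, and delete every arc with $q_a>\rho$\;\label{ln:init}
Let $V$ be the only piece, and set $y=0$ and $\gamma=n^4\max_a|c_a|$\;
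\Repeat{$4n^2\gamma<1$}{
 Set $\gamma\gets\gamma/n^4$ and compute the core of every piece\;
 Solve $\mathrm{SA}(\hat c,p)$ on the live arcs, where $\hat c_a=\lceil c^y_a/\gamma\rceil$\;
 \lIf{\textup{it is infeasible}}{\Return the hyperplane given by Farkas' lemma}
 Draw $R$ independent samples $y^k=y+\gamma x^k$, with $x^k$ from ROUND. Redraw the whole batch until, for every core vertex $v$, more than $R/2$ samples respect both $P_v$ and $P'_v$\;\label{ln:sample}
 For every piece $K$ and $v\in K$, set $y_v\gets\operatorname{median}_k\,(y^k_v-y^k_{r_K})$\;
 Delete every live arc with $c^y_a<-4n\gamma$\;\label{ln:delete}
 Retire every live arc with $c^y_a>4n^2\gamma$\;\label{ln:retire}
 Apply SPLIT to every piece\;
}
\Return $S$\;
\caption{SCALE}\label{alg:scale}
\end{algorithm}
\medskip

In SPLIT, distances are measured by $q$ on the live arcs inside $U$. The out-ball of radius $\sigma$ around $v$ consists of the vertices at distance at most $\sigma$ from $v$, and its boundary consists of the live arcs inside $U$ that leave it. In-balls and their boundaries are defined by reversing all arcs.

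\medskip
\begin{algorithm}[H]
\KwIn{A piece $K$.}
$U\gets K$\;
\While{\textup{some $v\in U$ has an out-ball or in-ball of radius $\rho/4$ with at most $|K|/2$ vertices}}{
 Among the balls around $v$ in that direction with radius at most $\rho/4$, choose $B$ to minimize the number of boundary arcs divided by $\omega(B)$\;
 Delete the boundary of $B$, and retire the other live arcs between $B$ and $U\setminus B$\;
 Make $B$ a piece and set $U\gets U\setminus B$\;
}
If $U\neq\emptyset$, make it a piece, called the \emph{remainder} of $K$\;
\caption{SPLIT}\label{alg:split}
\end{algorithm}

\subsection{Approximation ratio and time complexity}

\subsubsection{Proof outline:}
Lemma~\ref{lem:identity} gives the exact identities that ROUND imitates, and Lemma~\ref{lem:error} shows that $F_I$ is close to $f_I$. Lemmas~\ref{lem:shift} and~\ref{lem:sum} show that the shifted extrema and the rounded sums each lose a factor $1+O(\eps)$. The key step is the induction in Lemma~\ref{lem:key}, which yields the guarantee for ROUND in Theorem~\ref{thm:round}. Lemmas~\ref{lem:split} and~\ref{lem:core} then lead to the guarantee for SCALE in Theorem~\ref{thm:scale}, and Theorem~\ref{thm:main} follows.

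\subsubsection{Proof of correctness for ROUND:}
For a band $I$ at depth $d<D$, define
\[
 \varphi_r=f_I(r)+(1+\eps)f_{I^r},\qquad \psi_{rr'}=(1+\eps)f_{I^{rr'}}-\eps\,\pE|I^{rr'}| .
\]

\begin{lemma}\label{lem:identity}
At every state,
\begin{gather}
 f_I=\min_r\varphi_r,\qquad f_{I^r}=\max_{r'}\psi_{rr'},\qquad f_{I^{rr'}}=\sum_\mu f_{I^{rr'\mu}},\label{eq:identity}\\
 \varphi_r\ge f_I+\eps f_{I^r},\qquad \psi_{rr'}\le(1+\eps)f_{I^r}-\eps\,\pE|I^{rr'}|.\label{eq:penalty}
\end{gather}
\end{lemma}
\begin{proof}
Fix $i=(v,z)$, and let $i^*$ be the root obtained by moving $z$ to the nearest point of $[-W,W]$. The sets $(-\infty,Z_i]$ and $(-\infty,Z_{i^*}]$ agree on $[0,W]$ up to a single point.

Since $(-\infty,Z_i]\subseteq(-\infty,Z_r]\cup[Z_r,Z_i]$, we have $f_I(i)\le f_I(r)+f_{I^r}(i)$. This is the first inequality in~\eqref{eq:penalty}. For $r=i^*$ we have $f_I(r)=f_I(i)$ and $f_{I^r}(i)=0$, which gives the first identity.

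Next, $f_{I^{rr'}}(i)$ is at most $f_{I^r}(i)$ and at most $\pE|I^{rr'}|$. This gives the second inequality in~\eqref{eq:penalty}, and also $\psi_{rr'}(i)\le f_{I^{rr'}}(i)\le f_{I^r}(i)$. For $r'=i^*$ the numbers $f_{I^{rr'}}(i)$, $f_{I^r}(i)$ and $\pE|I^{rr'}|$ are equal, which gives the second identity. The third holds because each positive integer length belongs to exactly one class.\qed
\end{proof}

\begin{lemma}\label{lem:error}
For every band $I$ at depth $d$ and every outcome of the random choices, $|F_I-f_I|\le\eta_d$ at all states. If $d<D$, then also $|\Psi_{rr'}-\psi_{rr'}|\le4Lg$ and $|\Phi_r-\varphi_r|\le4Th_1$.
\end{lemma}
\begin{proof}
The case $d=D$ is trivial. For $d<D$, induction and~\eqref{eq:identity} give, one after another,
\begin{align*}
 |Q_{rr'}-f_{I^{rr'}}|&\le L(g+\eta_{d+1})\le2Lg, & |\Psi_{rr'}-\psi_{rr'}|&\le4Lg,\\
 |Q_r-f_{I^r}|&\le4Lg+Th_1\le2Th_1, & |\Phi_r-\varphi_r|&\le4Th_1,
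\end{align*}
and finally $|F_I-f_I|\le4Th_1+Th_2\le2Th_2\le bh_2=\eta_d$.\qed
\end{proof}

The next lemma is a discrete form of the argument in~\cite{mpx}.

\begin{lemma}\label{lem:shift}
Let $t_1,\dots,t_N$ be real numbers and $\xi_1,\dots,\xi_N$ independent shifts. The expected number of indices $k$ with $t_k+\xi_k>\max_{l}(t_l+\xi_l)-1$ is at most $1+2\eps$.
\end{lemma}
\begin{proof}
If $k$ is such an index and $\xi_k<T$, then raising $\xi_k$ by one makes $k$ the unique maximizer. This map on outcomes is injective and divides their probabilities by $1+\eps$. The probabilities of being the unique maximizer sum to at most $1$. So the expectation is at most $1+\eps+N\Pr[\xi_1=T]$, and $N\Pr[\xi_1=T]\le3nW(1+1/L)^{-L^2}\le3nW2^{-L}\le\eps$.\qed
\end{proof}

Fix an arc $a=(u,v)$. For $z\in\Z$ write $i_z=(u,z)$ and $j_z=(v,z+c_a)$. For a function $F$ on the states and a finite set $J\subseteq\Z$, let
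\[
 \Gamma(F,J)=\text{the Lebesgue measure of }\bigcup_{z\in J}\,\bigl[F(i_z),F(j_z)\bigr).
\]
An interval is empty if its right end does not exceed its left end. Clearly $\Gamma$ is subadditive in $J$. We say that $F$ \emph{oscillates by at most $\kappa$ on $J$} if $|F(i_z)-F(i_{z'})|\le\kappa$ and $|F(j_z)-F(j_{z'})|\le\kappa$ for all $z,z'\in J$.

\begin{lemma}\label{lem:sum}
Let $(F_\mu)$ be at most $L$ fixed functions that each oscillate by at most $\kappa$ on $J$. Let $Q=g\sum_\mu\lfloor F_\mu/g+\zeta_\mu\rfloor$, where the $\zeta_\mu$ are independent and uniform in $[0,1)$. Then
\[
 \E\,\Gamma(Q,J)\le(1+L\kappa/g)\sum_\mu\Gamma(F_\mu,J).
\]
\end{lemma}
\begin{proof}
Put $k_\mu=\lfloor F_\mu/g+\zeta_\mu\rfloor$. Let $Y_\mu$ be the set of integers $k$ with $k_\mu(i_z)<k\le k_\mu(j_z)$ for some $z\in J$. This condition says that $F_\mu(i_z)<g(k-\zeta_\mu)\le F_\mu(j_z)$, so $\E|Y_\mu|=\Gamma(F_\mu,J)/g$.

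Likewise, $\Gamma(Q,J)/g$ is the number of integers $k$ with $\sum_\mu k_\mu(i_z)<k\le\sum_\mu k_\mu(j_z)$ for some $z\in J$. Given such $k$ and $z$, change the argument from $i_z$ to $j_z$ in one term at a time, and let $\mu$ be the first term after which the sum is at least $k$. Then $k\in Y_\mu+\sigma_\mu(z)$, where
\[
 \sigma_\mu(z)=\sum_{\nu<\mu}k_\nu(j_z)+\sum_{\nu>\mu}k_\nu(i_z).
\]
Hence $\Gamma(Q,J)\le g\sum_\mu|Y_\mu|\cdot|\sigma_\mu(J)|$. For each term of $\sigma_\mu$, its maximum over $J$ minus its minimum has expectation at most $\kappa/g$, because $\E\lfloor t+\zeta\rfloor=t$ for every real $t$. So $\E|\sigma_\mu(J)|\le1+L\kappa/g$. Finally, $Y_\mu$ depends only on $\zeta_\mu$, and $\sigma_\mu$ does not depend on $\zeta_\mu$, so the two factors are independent.\qed
\end{proof}

A \emph{$\lambda$-window} is a nonempty set of at most $\max\{1,\lambda/M\}$ consecutive integers. For a band $I$, let
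\[
 \pi(I)=\pP\bigl[\,X_v-X_u>c_a\text{ and }|I|>0\,\bigr].
\]

\begin{lemma}\label{lem:key}
Let $I$ be a band of class $\lambda$ at depth $d$ with mass at most $b^5\eta_d$, and let $J$ be a $\lambda$-window. Then
\[
 \E\,\Gamma(F_I,J)\le C_d\,\lambda\,\bigl(\pi(I)+\delta_d\bigr),\qquad\text{where } C_d=\exp\bigl(7\eps(D-d)\bigr)\text{ and }\delta_d=3L^{D-d}\eta_D .
\]
\end{lemma}
\begin{proof}
Write $\pi=\pi(I)$ and $\eta=\eta_{d+1}$. We begin with two observations. They hold for $I'=I$ and, if $d<D$, also when $I'$ is any of $I^r$, $I^{rr'}$ and $I^{rr'\mu}$.

(a) \emph{We have $f_{I'}(j_z)\le f_{I'}(i_z)+\lambda\pi$ for all $z$.} Indeed, $|I'\cap(-\infty,Z_{j_z}]|$ can exceed $|I'\cap(-\infty,Z_{i_z}]|$ only if $X_v-X_u>c_a$ and $|I|>0$, and then by at most $\lambda$.

(b) \emph{The function $f_{I'}$ oscillates by at most $2\eta$ on $J$.} Changing $z$ by one changes $f_{I'}$ by at most $\pP[|I|>0]$. This is at most $2b^5\eta_d/\lambda$, by the class and the mass of $I$. Since $|J|-1\le\lambda/M$, the total change is at most $2b^5\eta_d/M=2\eta$.

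By (a), (b) and Lemma~\ref{lem:error}, all the intervals in $\Gamma(F_I,J)$ lie in one interval of length $\lambda\pi+2\eta+2\eta_d$. Therefore
\[
 \Gamma(F_I,J)\le\lambda\pi+3\eta_d .
\]
This proves the lemma for $d=D$. It also proves it when $d<D$ and $\lambda\pi\ge L\eta_d$, since the right side is then at most $(1+3\eps)\lambda\pi$. So assume that $d<D$, that $\lambda\pi<L\eta_d$, and that the lemma holds at depth $d+1$.

\paragraph{Few pairs of roots compete}
Fix $z_0\in J$ and put $i=i_{z_0}$ and $j=j_{z_0}$. Call a pair of roots $(r,r')$ \emph{competitive} if
\begin{align}
 \varphi_r(i)-h_2\xi_r&<\min_{w}\bigl(\varphi_w(i)-h_2\xi_w\bigr)+h_2,\label{eq:comp1}\\
 \psi_{rr'}(j)+h_1\xi_{rr'}&>\max_{w}\bigl(\psi_{rw}(j)+h_1\xi_{rw}\bigr)-h_1,\label{eq:comp2}
\end{align}
where $w$ ranges over the roots. The two conditions involve disjoint sets of shifts. By Lemma~\ref{lem:shift}, the expected number of competitive pairs is at most $(1+2\eps)^2$. Moreover, whether a pair is competitive is independent of all the functions $Q_{rr'}$.

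\paragraph{Only competitive pairs contribute}
Let $z\in J$. Let $r$ attain the minimum that defines $F_I(i_z)$, and let $r'$ attain the maximum that defines $Q_r(j_z)$. By Lemma~\ref{lem:error} and (b), every root $w$ satisfies
\[
 |\Phi_w(i_z)-\varphi_w(i)|\le4Th_1+4\eta<h_2/2,\qquad
 |\Psi_{rw}(j_z)-\psi_{rw}(j)|\le4Lg+4\eta<h_1/2 .
\]
So $(r,r')$ is competitive. Consider the function
\[
 \Lambda_{rr'}=f_I(r)+(1+\eps)(\Psi_{rr'}+h_1\xi_{rr'})-h_2\xi_r,
\]
which is $(1+\eps)^2Q_{rr'}$ plus a term that does not depend on the state. The choice of $r$ and $r'$ gives
\[
 F_I(i_z)=\Phi_r(i_z)-h_2\xi_r\ge\Lambda_{rr'}(i_z),\qquad
 F_I(j_z)\le\Phi_r(j_z)-h_2\xi_r=\Lambda_{rr'}(j_z).
\]
Thus $[F_I(i_z),F_I(j_z))\subseteq[\Lambda_{rr'}(i_z),\Lambda_{rr'}(j_z))$. Taking the union over $z\in J$,
\begin{equation}\label{eq:contrib}
 \Gamma(F_I,J)\le(1+\eps)^2\sum_{(r,r')\text{ competitive}}\Gamma(Q_{rr'},J).
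\end{equation}

\paragraph{Competitive pairs have small mass}
Let $(r,r')$ be competitive. By~\eqref{eq:comp1} and~\eqref{eq:identity}, $\varphi_r(i)<f_I(i)+(T+1)h_2\le f_I(i)+\eta_d$. So~\eqref{eq:penalty} gives $f_{I^r}(i)\le L\eta_d$, and then (a) gives $f_{I^r}(j)\le L\eta_d+\lambda\pi\le2L\eta_d$. By~\eqref{eq:comp2} and~\eqref{eq:identity}, $\psi_{rr'}(j)>f_{I^r}(j)-(T+1)h_1\ge f_{I^r}(j)-\eta_d$. Using~\eqref{eq:penalty} again,
\[
 \pE|I^{rr'}|\le f_{I^r}(j)+L\eta_d\le3L\eta_d\le b\eta_d=b^5\eta_{d+1}.
\]
Call a pair \emph{light} if $\pE|I^{rr'}|\le b^5\eta_{d+1}$. This property is not random, and only light pairs can be competitive.

\paragraph{Induction step}
Fix a light pair $(r,r')$ and write $I_\mu=I^{rr'\mu}$. Each $I_\mu$ has mass at most $b^5\eta_{d+1}$. As $\lambda$, $\mu$ and $M$ are powers of two, $J$ is a union of at most $\lambda/\mu$ many $\mu$-windows. The induction hypothesis gives
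\[
 \E\,\Gamma(F_{I_\mu},J)\le\frac\lambda\mu\cdot C_{d+1}\,\mu\,\bigl(\pi(I_\mu)+\delta_{d+1}\bigr)=C_{d+1}\,\lambda\,\bigl(\pi(I_\mu)+\delta_{d+1}\bigr).
\]
The events $|I_\mu|>0$ are disjoint and each implies $|I|>0$, so $\sum_\mu\pi(I_\mu)\le\pi$. By (b) and Lemma~\ref{lem:error}, each $F_{I_\mu}$ oscillates by at most $4\eta$ on $J$. We condition on these functions and apply Lemma~\ref{lem:sum}, where $4L\eta/g=4L/b\le\eps$. Since $L\delta_{d+1}=\delta_d$, we obtain
\[
 \E\,\Gamma(Q_{rr'},J)\le(1+\eps)\,C_{d+1}\,\lambda\,(\pi+\delta_d).
\]
Now take expectations in~\eqref{eq:contrib}. By the independence noted above,
\[
 \E\,\Gamma(F_I,J)\le(1+\eps)^3(1+2\eps)^2\,C_{d+1}\,\lambda\,(\pi+\delta_d)\le C_d\,\lambda\,(\pi+\delta_d),
\]
which completes the induction.\qed
\end{proof}

\begin{theorem}\label{thm:round}
Given a solution of $\mathrm{SA}(c,p)$, ROUND returns a vector $x\in\Z^V$ that violates each arc $a$ with probability at most $\alpha(p_a+1/n)$.
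\end{theorem}
\begin{proof}
Write $F=F_{I_0}$. We have $f_{I_0}(v,z)=W$ for $z\le-W$ and $f_{I_0}(v,W)=0$. Since $|F-f_{I_0}|\le W/4$, each $x_v$ is well defined and lies in $J_0=\{-W+1,\dots,W\}$.

If $x$ violates $a=(u,v)$, then $z=x_u$ satisfies $z+c_a<x_v$, and so $F(i_z)\le\tau<F(j_z)$. The probability of a violation is therefore at most $(2/W)\,\E\,\Gamma(F,J_0)$. The set $J_0$ is a union of at most $2M$ many $W$-windows, and $I_0$ has mass $W\le b^5\eta_0$. Also $\pi(I_0)\le p_a$, $C_0\le\exp(7)$ and $\delta_0\le Wb^{-D}\le1/n$. By Lemma~\ref{lem:key} the probability is at most $4M\exp(7)(p_a+1/n)\le\alpha(p_a+1/n)$.\qed
\end{proof}

\subsubsection{Proof of correctness for SCALE:}
If the output $x$ of ROUND does not violate a live arc $a=(u,v)$ under $\hat c$, then $\gamma(x_v-x_u)\le\gamma\hat c_a\le c^y_a+\gamma$, so $y+\gamma x$ respects $a$. By Theorem~\ref{thm:round}, given everything that happened in earlier phases,
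\begin{equation}\label{eq:respect}
 \Pr[\text{a single sample does not respect }a]\le\alpha q_a .
\end{equation}

\begin{lemma}\label{lem:split}
(I) Any two vertices of a remainder lie on a closed walk $P$ with $q(P)\le\rho$ whose arcs were live when SPLIT was called.\\
(II) Over a whole run of SCALE, the calls to SPLIT delete $O(\alpha\log^2n)\,(1+q(A))$ arcs.
\end{lemma}
\begin{proof}
(I) Let $u,v$ lie in the remainder of $K$. The out-ball of $u$ and the in-ball of $v$ of radius $\rho/4$ both have more than $|K|/2$ vertices, so they meet. The distance from $u$ to $v$ is thus at most $\rho/2$, and so is the distance from $v$ to $u$.

(II) Consider out-balls $B_\sigma$ around $v$; in-balls are symmetric. Let
\[
 \operatorname{vol}(\sigma)=\frac1n+\sum_{a}\min\{q_a,\ \sigma-\operatorname{dist}(v,\operatorname{tail}(a))\},
\]
where the sum is over the live arcs inside $U$ with tail in $B_\sigma$. This function is continuous and piecewise linear, and its right derivative is at least the number of boundary arcs of $B_\sigma$. It lies between $1/n$ and $n$, so its logarithm grows by at most $2\ln n$ on $[0,\rho/4]$. Hence some $B_\sigma$ with $\sigma\le\rho/4$ has at most $(8\ln n/\rho)\operatorname{vol}(\sigma)$ boundary arcs. As $\operatorname{vol}(\sigma)\le\omega(B_\sigma)$, the chosen ball $B$ has at most $(8\ln n/\rho)\,\omega(B)$ boundary arcs. Whenever a vertex lies in a chosen ball, its piece shrinks to at most half its size, so this happens at most $\log_2n$ times. Finally, $\omega(V)\le1+2q(A)$.\qed
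\end{proof}

\begin{lemma}\label{lem:core}
(I) Each batch in line~\ref{ln:sample} is accepted with probability at least $1/2$. Given the earlier phases, line~\ref{ln:delete} deletes a live arc $a$ with probability at most $2R\alpha q_a$.\\
(II) Line~\ref{ln:delete} never deletes an arc with both ends in the core of its piece.\\
(III) Each vertex is outside the core of its piece in at most $2\log_2n+2$ phases.
\end{lemma}
\begin{proof}
(I) By~\eqref{eq:respect}, a sample respects both $P_v$ and $P'_v$ with probability at least $1-2\alpha\rho=9/10$. The probability that at least $R/2$ samples fail to do so is at most $2^R10^{-R/2}\le1/(2n)$. A union bound over $v$ proves the first statement. If every sample respects $a=(u,v)$, then $y^k_v-y^k_{r_K}\le y^k_u-y^k_{r_K}+c_a+\gamma$ for all $k$. The medians satisfy the same inequality, so $a$ is not deleted. Some sample of a batch fails to respect $a$ with probability at most $R\alpha q_a$, and conditioning on acceptance at most doubles this.

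(II) Let $a=(u,v)$ be live with $u$ and $v$ in the core. More than half of the samples respect $P_v$, and more than half respect $P'_u$. These walks have fewer than $n$ arcs, so the new vector satisfies $y_v\le c(P_v)+n\gamma$ and $y_u\ge-c(P'_u)-n\gamma$. By the definition of the core,
\[
 y_v-y_u\le c(P_v)+c(P'_u)+2n\gamma\le-c(P'_v)-c(P_u)+(2n+4)\gamma .
\]
By line~\ref{ln:init}, $q_a\le\rho$. So the closed walk formed by $P_u$, $a$ and $P'_v$ has $q$-length at most $5\rho<1/\alpha$. By~\eqref{eq:respect}, some possible sample respects it, and therefore $c(P_u)+c_a+c(P'_v)\ge-n\gamma$. It follows that $y_v-y_u\le c_a+(3n+4)\gamma\le c_a+4n\gamma$.

(III) Suppose $v$ is outside the core of its piece $K$ in a phase with unit $\gamma$, and that this phase and the next are completed. Let $K'$ and $K''$ be the pieces of $v$ after these two phases. It suffices to prove $|K''|\le|K|/2$.

Assume not. Then $|K''|>|K'|/2$, so $K''$ is the remainder of $K'$. By Lemma~\ref{lem:split}(I), any two vertices of $K''$ lie on a closed walk $P$ with $q(P)\le\rho$ whose arcs survived line~\ref{ln:retire} of the second phase. That phase has unit $\gamma/n^4$, so $c(P)\le n\cdot4n^2\gamma/n^4\le\gamma$. The arcs of $P$ were also live at the start of the first phase. So any two vertices of $K''$ were linked in that phase. In particular $K$ had a center. The chosen center $r_K$ was linked with more than $|K|/2$ vertices, hence with some $w\in K''$, and $w$ was linked with $v$. Joining the two closed walks at $w$ shows that $v$ was in the core, a contradiction.\qed
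\end{proof}

Let $\chi_S\in\{0,1\}^A$ denote the indicator vector of a set $S$.

\begin{theorem}\label{thm:scale}
SCALE returns either a blocker or a linear inequality that $p$ violates and that holds for every $p'\ge\chi_{S^*}$ and every blocker $S^*$. The expected number of arcs that it deletes before it stops is at most $\beta\,(p(A)+1)$, where $\beta=O(\alpha\log^2n)$.
\end{theorem}
\begin{proof}
We claim that every negative cycle of $H-S$ always consists of live arcs. This holds at the start, and deleting arcs preserves it. After line~\ref{ln:delete}, all live arcs have reduced length at least $-4n\gamma$, so a live cycle through an arc retired in line~\ref{ln:retire} is positive. An arc retired by SPLIT lies on no live cycle, because no live arc crosses the same cut in the other direction. This proves the claim. After the last phase, a live cycle has length at least $-4n^2\gamma>-1$. Its length is an integer, so it is not negative. Hence $S$ is a blocker.

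When the relaxation is set up, every live arc has $|c^y_a|\le n^7\gamma$. In the first phase this follows from the initial value of $\gamma$. In later phases it follows from lines~\ref{ln:delete} and~\ref{ln:retire} of the previous phase, which give $|c_a^y|\le 4n^2\cdot n^4\gamma$. So $|\hat c_a|\le n^7$. Let $S^*$ be any blocker. As $\gamma\hat c\ge c^y$, the live arcs outside $S^*$ contain no negative cycle under $\hat c$. Let $X_v$ be $W$ plus the least $\hat c$-length of a possibly empty path of such arcs that ends at $v$. Then $X\in\{0,\dots,W\}^V$, and the only live arcs that $X$ violates under $\hat c$ are in $S^*$. So $\mathrm{SA}(\hat c,p')$ is feasible for all $p'\ge\chi_{S^*}$. The vector $p'$ appears only on the right-hand side of this linear program. If the program is infeasible for $p$, Farkas' lemma therefore gives the required inequality.

It remains to count deleted arcs. Line~\ref{ln:init} deletes at most $q(A)/\rho$ arcs, and Lemma~\ref{lem:split}(II) covers SPLIT. By Lemma~\ref{lem:core}(II) and (III), line~\ref{ln:delete} can delete a given arc $a$ in at most $4\log_2n+4$ phases, namely those in which an end of $a$ is outside the core. Whether a phase is of this kind is determined before its samples are drawn. By Lemma~\ref{lem:core}(I), the probability that line~\ref{ln:delete} ever deletes $a$ is at most $(4\log_2n+4)\cdot2R\alpha q_a=O(\alpha\log^2n)\,q_a$. Summing over the arcs and using $q(A)\le p(A)+2$ proves the bound.\qed
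\end{proof}

\begin{theorem}\label{thm:main}
Weighted \MINDC{} on instances of size $n$ has a randomized algorithm that always returns an $O(\log^{20}n)$-approximation. Its expected running time is $n^{O(\log n/\log\log n)}$ times a polynomial in the input length. The same holds for \MINTB{} on single-commodity networks with $m$ edges, with $m$ in place of $n$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reduce} it suffices to treat \MINDC{} with integer lengths and $\OPT\ge1$. For $k=1,2,\dots$ in turn, run the ellipsoid method~\cite{gls} in $\R^A$, starting from a ball that contains $[0,2]^A$, until the volume is below $n^{-|A|}$. This takes polynomially many steps. Answer a query $p$ as follows. If $p\notin[0,2]^A$ or $p(A)>k+1$, return the violated constraint. Otherwise run SCALE on $p$ repeatedly, until it returns an inequality or a blocker of size at most $2\beta(k+2)$. By Theorem~\ref{thm:scale} and Markov's inequality, each run does so with probability at least $1/2$. Pass an inequality on to the ellipsoid method. If such a blocker is found, output it and stop.

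Let $S^*$ be an optimal blocker. When $k=\OPT$, every inequality passed to the ellipsoid method holds on the cube $\chi_{S^*}+[0,1/n]^A$, which has volume $n^{-|A|}$. So the volume cannot fall below this value, and the algorithm stops at some $k\le\OPT$. Its output has size at most $2\beta(\OPT+2)\le6\beta\,\OPT$, and $\beta=O(b^9\log^2n)=O(\log^{20}n)$.

SCALE has $O(1+\log\max_a|c_a|)$ phases. Each phase solves one linear program of size $n^{O(D)}$ and calls ROUND $O(\log n)$ times in expectation. The tree of bands has $(N^2L)^{O(D)}=n^{O(D)}$ nodes, and all its functions need to be evaluated only at the $N$ roots. The uniform variables $\zeta$ and $\tau$ are only compared with rational numbers, so they can be generated bit by bit. Since $D=O(\log n/\log\log n)$, the time bound follows.\qed
\end{proof}

\begin{corollary}\label{cor:apps}
The ratio and running time of Theorem~\ref{thm:main} also hold for the following problems.\\
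(I) \MINTB{} with an arbitrary target flow, a positive building cost for each tollbooth, and upper bounds on the tolls, including edges that cannot be tolled.\\
(II) The deadline version of the discrete time-cost tradeoff problem, where $n$ is the total number of job alternatives and precedence constraints.
\end{corollary}
\begin{proof}
(I) Lemma~\ref{lem:potential} does not use the optimality of $o$. In Lemma~\ref{lem:reduce}(I), use the building costs as weights. A bound $\theta_e\le\bar\theta_e$ on $e=(u,v)$ becomes a hard arc $(u,v)$ of length $\ell_e+\bar\theta_e$.

(II) In this problem each job has alternatives with durations $t_1>\dots>t_k$ and costs $0\le w_1<\dots<w_k$. One alternative per job is to be chosen, at minimum total cost, so that the partially ordered jobs meet a deadline. Give each job a start and a finish variable, and add a variable for time zero. The precedence constraints, the deadline and the requirement that no job starts before time zero are hard difference constraints. So is the requirement that finish minus start is at least $t_k$. For $l<k$, the requirement that it is at least $t_l$ gets weight $w_{l+1}-w_l$. If each job takes the longest duration that fits, its cost is $w_1$ plus the weight of its violated constraints.\qed
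\end{proof}

\section{Conclusion}

On single-commodity networks, the minimum number of tollbooths can be approximated within a polylogarithmic factor in quasi-polynomial time, whatever the latencies are. No constant factor is possible in polynomial time unless $\mathrm{P}=\mathrm{NP}$, even with linear latencies and all edges in use. Both statements rest on the equivalence of \MINTB{} with the deletion of difference constraints. The main open question is whether a polylogarithmic ratio is possible in polynomial time. Our running time comes from the fact that a band depends on all the roots chosen above it in the recursion. It is also open how far the exponent of the logarithm can be lowered. By Theorem~\ref{thm:hard}, any ratio for \MINTB{} carries over to feedback arc set, so a nearly logarithmic ratio is a natural target.

\begin{thebibliography}{99}

\bibitem{wardrop} J.~G. Wardrop. Some theoretical aspects of road traffic research. \emph{Proceedings of the Institution of Civil Engineers}, Part II, 1952.

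\bibitem{beckmann} M.~Beckmann, C.~B. McGuire, and C.~B. Winsten. \emph{Studies in the Economics of Transportation}. Yale University Press, 1956.

\bibitem{hearn} D.~W. Hearn and M.~V. Ramana. Solving congestion toll pricing models. In \emph{Equilibrium and Advanced Transportation Modelling}. Kluwer, 1998.

\bibitem{bairubin} L.~Bai and P.~A. Rubin. Combinatorial Benders cuts for the minimum tollbooth problem. \emph{Operations Research}, 57(6):1510--1522, 2009.

\bibitem{bai} L.~Bai, D.~W. Hearn, and S.~Lawphongpanich. A heuristic method for the minimum toll booth problem. \emph{Journal of Global Optimization}, 48(4):533--548, 2010.

\bibitem{harks} T.~Harks, G.~Sch\"afer, and M.~Sieg. Computing flow-inducing network tolls. Technical report, TU Berlin, 2008.

\bibitem{bln} S.~Basu, T.~Lianeas, and E.~Nikolova. New complexity results and algorithms for the minimum tollbooth problem. In \emph{WINE}, pages 89--103, 2015. arXiv:1509.07260.

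\bibitem{nickerl} J.~Nickerl. The minimum tollbooth problem in atomic network congestion games with unsplittable flows. arXiv:1906.09865, 2019.

\bibitem{klimm} M.~Klimm and J.~Matuschke. When to identify is to control: On the controllability of combinatorial optimization problems. arXiv:2602.16311, 2026.

\bibitem{berczi} K.~B\'erczi, A.~G\"oke, L.~M. Mendoza-Cadena, and M.~Mnich. Resolving infeasibility of linear systems: A parameterized approach. arXiv:2209.02017, 2022.

\bibitem{seymour} P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 15(2), 1995.

\bibitem{even} G.~Even, J.~Naor, B.~Schieber, and M.~Sudan. Approximating minimum feedback sets and multicuts in directed graphs. \emph{Algorithmica}, 20(2), 1998.

\bibitem{baier} G.~Baier, T.~Erlebach, A.~Hall, E.~K\"ohler, P.~Kolman, O.~Pangr\'ac, H.~Schilling, and M.~Skutella. Length-bounded cuts and flows. \emph{ACM Transactions on Algorithms}, 7(1), 2010.

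\bibitem{skutella} M.~Skutella. Approximation algorithms for the discrete time-cost tradeoff problem. \emph{Mathematics of Operations Research}, 23(4):909--929, 1998.

\bibitem{daboul} S.~Daboul, S.~Held, and J.~Vygen. Approximating the discrete time-cost tradeoff problem with bounded depth. arXiv:2011.02446, 2020.

\bibitem{ghmrc} V.~Guruswami, J.~H{\aa}stad, R.~Manokaran, P.~Raghavendra, and M.~Charikar. Beating the random ordering is hard: Every ordering CSP is approximation resistant. \emph{SIAM Journal on Computing}, 40(3), 2011.

\bibitem{lee} E.~Lee. Improved hardness for cut, interdiction, and firefighter problems. arXiv:1607.05133, 2016.

\bibitem{svensson} O.~Svensson. Hardness of vertex deletion and project scheduling. arXiv:1206.3408, 2012.

\bibitem{openai} OpenAI. Constant-factor hardness of directed feedback vertex set. Preprint, September 2026, \texttt{github.com/openai/math}. Main theorem and its corollary for feedback arc set.

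\bibitem{sa} H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM Journal on Discrete Mathematics}, 3(3), 1990.

\bibitem{mpx} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.

\bibitem{mcshane} E.~J. McShane. Extension of range of functions. \emph{Bulletin of the American Mathematical Society}, 40(12), 1934.

\bibitem{goldberg} A.~V. Goldberg. Scaling algorithms for the shortest paths problem. \emph{SIAM Journal on Computing}, 24(3), 1995.

\bibitem{lr} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{Journal of the ACM}, 46(6), 1999.

\bibitem{gvy} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. \emph{SIAM Journal on Computing}, 25(2), 1996.

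\bibitem{bnw} A.~Bernstein, D.~Nanongkai, and C.~Wulff-Nilsen. Negative-weight single-source shortest paths in near-linear time. In \emph{FOCS}, 2022.

\bibitem{carr} R.~D. Carr, L.~K. Fleischer, V.~J. Leung, and C.~A. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem{gls} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\end{thebibliography}

\end{document}
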